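\documentclass{article}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{tbox}{\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]}{\end{tcolorbox}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wt}{\widetilde{w}}
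\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\load}{load}

\title{Optimal Pure Differential Privacy for Range Queries\\ on Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A public graph on $n$ vertices carries private attributes on its edges, and we want to publish the sum of the attributes along every shortest path. Deng, Gao, Upadhyay and Wang achieved additive error $\Ot(n^{1/3})$ under $\eps$-differential privacy and $\Ot(n^{1/4})$ under $(\eps,\delta)$-differential privacy. Later work lowered the first bound to $\Ot(n^{1/4})$ for undirected graphs.

We give a polynomial-time $\eps$-differentially private algorithm with error $O(n^{1/4}/\eps)$, with no logarithmic factor, for both directed and undirected graphs. When ties between shortest paths may be broken by any consistent rule, this is optimal up to a constant factor, even among $(\eps,\delta)$-private algorithms. When shortest paths are required to be unique, it is optimal up to a factor $O(\log^{1/4}n)$. The algorithm is an instance of a new mechanism for linear queries, which adds correlated log-concave noise to the input and whose error is controlled by discrepancy.
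\end{abstract}

\tableofcontents

\section{Introduction}

In private range counting, the elements of a public set system hold sensitive values, and the total of each set is to be released. For geometric ranges, Muthukrishnan and Nikolov~\cite{MN12} showed that the attainable accuracy is closely tied to discrepancy. Deng, Gao, Upadhyay and Wang~\cite{DGUW23} posed the problem for shortest paths in a general graph. It models a road or supply network whose layout and routes are known to everyone, while the traffic or cost on each link is confidential.

The known upper bounds for this problem have two shortcomings. Under pure differential privacy, the exponent $1/4$ has been established through a shortcut construction that does not work in general directed graphs~\cite{ABDGW25}. In addition, all the bounds, pure or approximate, exceed $n^{1/4}$ by at least a power of $\log n$. This paper removes both shortcomings with one algorithm.

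\subsection{Our Setting and Results}

We use the model of~\cite{DGUW23}. The graph and its shortest paths are public. The attribute vector $w$, indexed by edges, is private, and two such vectors are neighbors if $\norm{w-w'}_1\le1$. A counting query asks for the sum of $w$ over a shortest path. The error of an algorithm is its largest additive error over all queries. The only property of the paths that we use is \emph{consistency}: two paths that visit $u$ and later $v$ agree between these vertices. Unique shortest paths, as assumed in~\cite{DGUW23}, are consistent.

\begin{result}[$\eps$-DP algorithm, informal version of Theorem~\ref{thm:main}]\label{res:main}
On every directed or undirected graph, counting queries on all shortest paths can be answered in polynomial time, under $\eps$-differential privacy, with error $O(n^{1/4}/\eps)$ with high probability.
\end{result}

An $\eps$-DP algorithm is $(\eps,\delta)$-DP for every $\delta$, so this improves both counting theorems of~\cite{DGUW23}. Table~\ref{tab} compares it with the later bounds as well. The next result shows how little room is left.

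\begin{result}[Lower bounds, informal version of Theorem~\ref{thm:lower}]\label{res:lower}
For $\delta\le\eps/100$, every $(\eps,\delta)$-DP algorithm has error $\Omega(n^{1/4}/\eps)$ on some graph with consistently chosen shortest paths. It has error $\Omega((n/\log n)^{1/4}/\eps)$ on some graph with unique shortest paths.
\end{result}

Thus the optimal worst-case error for consistent shortest paths is $\Theta(n^{1/4}/\eps)$. For unique shortest paths a gap of $\log^{1/4}n$ remains, which we do not close.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Source & Privacy & Graphs & Error $\times\,\eps$\\
\hline
\cite{DGUW23} & $\eps$ & undirected & $O(n^{1/3}\log^{5/6}n)$\\
\cite{DGUW23} & $\eps$ & all & $\Ot(n^{1/3})$\\
\cite{DGUW23} & $(\eps,\delta)$ & all & $\Ot(n^{1/4}\sqrt{\log(1/\delta)})$\\
\cite{MN12,DGUW23} & $(\eps,\delta)$ & all & $O(m^{1/4}\sqrt{\log n\log(1/\delta)})$\\
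\cite{ABDGW25} & $\eps$ & undirected, acyclic & $\Ot(n^{1/4})$\\
\textbf{This paper} & $\eps$ & all & $O(n^{1/4})$\\
\hline
\end{tabular}
\caption{Upper bounds for graphs with $n$ vertices and $m$ edges. The notation $\Ot$ hides polylogarithmic factors. A lower bound of $\widetilde\Omega(n^{1/4})$ was proved in~\cite{BDGHUW24}.}
\label{tab}
\end{table}

Result~\ref{res:main} rests on a statement about arbitrary linear queries.

\begin{result}[Privacy from discrepancy, informal version of Theorem~\ref{thm:linear}]\label{res:linear}
Let a query matrix have $m$ columns, and suppose that every set of at most about $m/2^p$ columns has discrepancy at most $D_p$. Then the queries can be answered in polynomial time, under $\eps$-differential privacy, with error $O\big(\frac1\eps\big(\sum_p(p+1)^3D_p+\log m\big)\big)$ with high probability.
\end{result}

When $D_p$ decays geometrically, the sum is $O(D_0)$. In particular, ranges on $N$ points with shatter function $O(s^d)$ can be released under pure privacy with maximum error $O(N^{1/2-1/(2d)}/\eps)$ (Corollary~\ref{cor:shatter}). We also show that shortest paths in a directed graph have hereditary edge discrepancy $O(n^{1/4})$ (Corollary~\ref{cor:disc}). Whether even $\Ot(n^{1/4})$ holds is the main open question of Bodwin et al.~\cite{BDGHUW24}.

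\subsection{Main Techniques}

The algorithms of~\cite{DGUW23,ABDGW25} add independent noise to edges and to selected subpaths. Their analyses pay for the number of subpaths through an edge, and again for a union bound over the queries. We perturb only the edges, with noise that is correlated so as to cancel along paths.

\paragraph{The noise.} Noise with density proportional to $\eu^{-\Phi}$ gives pure privacy whenever $\Phi$ is Lipschitz in the $\ell_1$ norm. We define $\Phi(z)$ as the least cost of splitting $z$ into logarithmically many pieces. Each piece is charged in proportion to its $\ell_1$ norm, later pieces at higher rates, and each piece but the last must have small query values. This is a linear program, so $\Phi$ is convex and the noise can be sampled efficiently.

For accuracy we must show that the last piece is small. We introduce the pieces one at a time and track the normalizing constant of the density. If the current last piece is small in $\ell_1$, then its query values lie near one of few points, by discrepancy rounding. Pigeonholing and the Pr\'ekopa--Leindler inequality show that constraining this piece changes the normalizing constant only a little. This in turn forces the next piece to be smaller still. There is no union bound over queries.

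\paragraph{Dense graphs.} Applied directly, Result~\ref{res:linear} gives error $O(m^{1/4}/\eps)$, and $m$ can be of order $n^2$. We therefore assign each edge a \emph{load}, which measures how often it occurs in a hierarchy of representative paths. Only $O(2^in)$ edges have load about $2^{-i}$, and we show that these edges have hereditary discrepancy $O(2^{-i/7}n^{1/4})$. We add noise to each class separately, and the errors form a convergent series.

\begin{remark}
If polylogarithmic factors are ignored, it appears that the exponent $1/4$ for directed graphs can also be obtained by combining the Gaussian algorithm of~\cite{DGUW23} with general tools for pure privacy~\cite{NTZ13,Zou26}, although we have not seen this stated. Such a route keeps the logarithmic factors of the Gaussian algorithm. The main point of Result~\ref{res:main} is that there are none.
\end{remark}

\subsection{Related Work}

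\paragraph{Range Queries on Shortest Paths} The closest works are~\cite{DGUW23}, the low-sensitivity hopsets of Ashvinkumar, Bernstein, Deng, Gao and Wein~\cite{ABDGW25}, and the discrepancy bounds of Bodwin, Deng, Gao, Hoppenworth, Upadhyay and Wang~\cite{BDGHUW24}. The last paper applies a trace bound to a graph of Bodwin and Hoppenworth~\cite{BH23}. Our lower bound for unique shortest paths is a variant of that argument, included to make the remaining gap explicit. Our lower bound for consistent paths uses the classical example of lines in a finite plane.

\paragraph{Differentially Private Linear Queries} Log-concave noise adapted to the queries goes back to Hardt and Talwar~\cite{HT10}, and the use of small covers to Blum, Ligett and Roth~\cite{BLR08}. Nikolov, Talwar and Zhang~\cite{NTZ13} related private error to hereditary discrepancy up to polylogarithmic factors. For unstructured queries, the cost of the union bound was removed in~\cite{SU16,DK22,GKM21}. Recently Fitzsimons~\cite{Fit26} and Zou~\cite{Zou26} obtained the conjectured pure-DP rate for databases of bounded size, by a Lipschitz envelope and by sparse Laplace smoothing respectively. Our function $\Phi$ is also a Lipschitz regularization, applied at many scales.

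We borrow three ideas from discrepancy theory. These are the bit-by-bit rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV86}, the chaining of Matou\v{s}ek~\cite{Mat95} (used for privacy in~\cite{MN12}), and Beck's device of halving the difference of two points found by pigeonholing~\cite{Beck81}.

\paragraph{Private Release of Distances} In Sealfon's model~\cite{Sea16} the private weights also determine the paths. The error there was recently lowered from $\Ot(\sqrt n)$~\cite{CGK23,FLL22} to $n^{1/3+o(1)}$ by Fan, Liu and Zou~\cite{FLZ26}, under approximate privacy and single-edge adjacency. Those queries are not linear, and our results do not apply to them.

\section{Preliminaries}

\paragraph{Notation.} The graph $\cG=(\cV,\cE)$ is directed or undirected and has $n\ge2$ vertices. A path is simple, has at least one edge, and comes with a direction of traversal. We also write $P$ for the edge set of a path $P$, and $\mathbf 1_P$ for its indicator vector. For a matrix $A\in\R^{k\times m}$ and a set $F$ of its columns, let
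\[
\norm{z}_A=\norm{Az}_\infty,\qquad
\disc_A(F)=\min_{\chi\in\{\pm1\}^F}\norm{\chi}_A,\qquad
h_A(N)=\max_{|F|\le N}\disc_A(F).
\]
Vectors indexed by $F$ are extended by zeros. The hereditary discrepancy of $A$ is $h_A(m)$.

\subsection{The Models for Queries and Privacy}

\begin{definition}[Consistent paths]
A family $\Pi$ of paths is \emph{consistent} if, whenever $u$ precedes $v$ on both $P\in\Pi$ and $Q\in\Pi$, the subpaths of $P$ and $Q$ from $u$ to $v$ are equal.
\end{definition}

We discard edges that lie on no path of $\Pi$. Consistency then gives $|\Pi|,|\cE|\le n^2$. The \emph{incidence matrix} of $\Pi$ is the matrix $A$ with rows $\mathbf 1_P$ for $P\in\Pi$. The answers to the counting queries form the vector $Aw$.

\begin{definition}[Differential privacy and error]
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if
\[
\Pr[\mathcal A(w)\in S]\le\eu^\eps\Pr[\mathcal A(w')\in S]+\delta
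\]
for all measurable $S$ and all $w,w'\in\R_{\ge0}^m$ with $\norm{w-w'}_1\le1$. It is \emph{$\eps$-DP} if this holds with $\delta=0$. It is \emph{$(\alpha,\beta)$-accurate} for $A$ if, for every $w$, with probability at least $1-\beta$ all its answers are simultaneously within $\alpha$ of $Aw$.
\end{definition}

Throughout, $\eps\in(0,1]$ and $\beta\in(0,1/2]$. As is usual for continuous noise, we assume exact real arithmetic and exact sampling from standard distributions. An algorithm is \emph{efficient} if, in expectation, it uses polynomially many such operations and solves polynomially many linear programs of polynomial size. The polynomials are in the size of $A$ and in $\log\frac1{\eps\beta}$.

\subsection{Standard Technical Tools}

\paragraph{Tools from Discrepancy Theory} The \emph{shatter function} $\pi(s)$ of a set system is the largest number of distinct intersections that its sets have with a set of $s$ elements.

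\begin{proposition}[Matou\v{s}ek~\cite{Mat95}]\label{prop:mat}
Fix $d>1$ and $K$. If a set system with incidence matrix $A$ has $\pi(s)\le Ks^d$ for all $s\ge1$, then $h_A(N)=O(N^{1/2-1/(2d)})$, with a constant depending only on $d$ and $K$.
\end{proposition}

\begin{proposition}[Lov\'asz, Spencer and Vesztergombi~\cite{LSV86}]\label{prop:lsv}
For every $x\in[-1,1]^F$ there is $\chi\in\{\pm1\}^F$ with $\norm{x-\chi}_A\le2h_A(|F|)$.
\end{proposition}

\begin{proposition}[Lovett and Meka~\cite{LM15}]\label{prop:lm}
Let $v_1,\dots,v_k\in\R^N$ and $c_1,\dots,c_k\ge0$ satisfy $\sum_t\eu^{-c_t^2/16}\le N/16$. For every $x\in[-1,1]^N$ there is $x'\in[-1,1]^N$ with at least $N/2$ coordinates in $\{\pm1\}$ such that $|\langle v_t,x'-x\rangle|\le c_t\norm{v_t}_2$ for all $t$.
\end{proposition}

The statement in~\cite{LM15} has coordinates arbitrarily close to $\pm1$. The form above follows by compactness.

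\paragraph{Tools from Convex Geometry}

\begin{proposition}[Pr\'ekopa--Leindler inequality, see~\cite{Gar02}]\label{prop:pl}
If $f,g,h\colon\R^m\to\R_{\ge0}$ are integrable and $h(\frac{a+b}2)\ge\sqrt{f(a)g(b)}$ for all $a,b$, then $\int h\ge\sqrt{\int f\int g}$.
\end{proposition}

\begin{proposition}[Mangoubi and Vishnoi~{\cite[Theorem 2.1]{MV22}}, for a cube]\label{prop:mv}
Let $\Phi$ be convex and $L$-Lipschitz on $K=[-M,M]^m$, where $L,M\ge1$, and let $\eta\in(0,1)$. One can sample from a density on $K$ that is everywhere within a factor $\eu^{\pm\eta}$ of the probability density on $K$ proportional to $\eu^{-\Phi}$. The expected number of arithmetic operations and evaluations of $\Phi$ is $\mathrm{poly}(m,L,M,\log\frac1\eta)$.
\end{proposition}

\begin{proposition}[Restricted invertibility~\cite{SS12}, for a projection]\label{prop:ri}
Let $T$ be an orthogonal projection of rank $d$ on $\R^N$. There is a set $F$ of at least $\lfloor d/4\rfloor$ coordinates such that $\norm{Tu}_2^2\ge\frac d{4N}\norm u_2^2$ for all $u$ supported on $F$.
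\end{proposition}

\section{An $\eps$-DP Algorithm for Linear Queries}\label{sec:linear}

In this section $A\in[-1,1]^{k\times m}$ is arbitrary and $r=\lceil\log_2m\rceil$. A \emph{profile} for $A$ is a list of numbers $D_0,\dots,D_r$ with $D_p\ge h_A(2^{r-p})$. Its \emph{value} is
\[
\Lambda=\sum_{p=0}^r(p+1)^3D_p .
\]

\begin{theorem}\label{thm:linear}
There is an efficient $\eps$-DP algorithm that, given $A$, a profile of value $\Lambda$, and the private vector $w$, outputs $\wt\in\R^m$ such that
\[
\Pr\left[\norm{A\wt-Aw}_\infty\le C\cdot\frac{\Lambda+\log(2m/\beta)}\eps\right]\ge1-\beta,
\]
where $C$ is an absolute constant.
\end{theorem}

The algorithm needs only the numbers $D_p$ and never computes a coloring. We first describe the class of noise distributions from which it draws.

\begin{definition}[Potential]
A \emph{potential} is a convex function $\Phi\colon\R^m\to\R$ with $\Phi(0)=0$ such that, for all $z,z'$,
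\[
\Phi(z)\ge\tfrac14\norm z_1\qquad\text{and}\qquad|\Phi(z)-\Phi(z')|\le\norm{z-z'}_1 .
\]
We write $\mu_\Phi$ for the distribution with density proportional to $\eu^{-\Phi}$.
\end{definition}

If $Z\sim\mu_\Phi$, then $w+Z/\eps$ is $\eps$-DP by the Lipschitz condition. The following lemma, proved in Appendix~\ref{app:sample}, says that efficient sampling costs only constant factors.

\begin{lemma}\label{lem:sample}
For every potential $\Phi$ there is a procedure $\textsc{Noise}(\Phi,\eps,\beta)$ that returns a random vector $Y$ such that
\begin{enumerate}
\item the map $w\mapsto w+2Y/\eps$ is $\eps$-DP;
\item $\Pr[Y\in S]\le2\mu_\Phi(S)+\beta/2$ for every measurable set $S$.
\end{enumerate}
It uses an expected $\mathrm{poly}(m,\log\frac1{\eps\beta})$ arithmetic operations and evaluations of $\Phi$.
\end{lemma}

We now build a potential adapted to $A$. Put $D_p=D_0$ for $p<0$. Since $2^r\ge m$, the bound $D_p\ge h_A(2^{r-p})$ holds for these $p$ too. Define \emph{rates} and \emph{radii} by
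\begin{equation}\label{eq:param}
\lambda_j=\frac12-\frac1{2(j+2)},\qquad
\alpha_j=4(j+4)^3\sum_{l\ge1}2^{-l}D_{j-l}\qquad(0\le j\le r),
\end{equation}
and let $\lambda_{r+1}=1$.

\begin{definition}[Splittings]
For $0\le j\le r+1$, a \emph{$j$-splitting} of $z\in\R^m$ is a tuple $(x_0,\dots,x_j)$ of vectors with sum $z$ such that $\norm{x_l}_A\le\alpha_l$ for every $l<j$. Its \emph{cost} is $\sum_{l\le j}\lambda_l\norm{x_l}_1$. Let $\Phi_j(z)$ be the minimum cost of a $j$-splitting of $z$.
\end{definition}

The last piece of a splitting is unconstrained, so splittings always exist.

\begin{observation}\label{obs:pot}
Each $\Phi_j$ is a potential, and $\Phi_j(z)$ is the value of a linear program of size polynomial in $k$ and $m$.
\end{observation}
\begin{proof}
The constraints are linear and the cost is a sum of absolute values. This gives the linear program and convexity. Clearly $\Phi_j(0)=0$. Every rate is at least $\lambda_0=1/4$, so $\Phi_j(z)\ge\norm z_1/4$. Adding $z'-z$ to the last piece turns a splitting of $z$ into one of $z'$, and raises the cost by at most $\norm{z'-z}_1$.
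\end{proof}

\begin{tbox}
\textbf{\textsc{Split-Release}: An $\eps$-DP algorithm for linear queries}\\
\textbf{Input:} A matrix $A$, a profile $(D_p)$, a private vector $w$, and parameters $\eps,\beta$.
\begin{enumerate}
\item Compute the rates and radii in~\eqref{eq:param}, and let $\Phi=\Phi_{r+1}$.
\item Draw $Y=\textsc{Noise}(\Phi,\eps,\beta)$.
\item Release $\wt=w+2Y/\eps$.
\end{enumerate}
\end{tbox}

\subsection{Proof of Theorem~\ref{thm:linear}}

Privacy and efficiency follow from Observation~\ref{obs:pot} and Lemma~\ref{lem:sample}. For the error, we start by covering the $\ell_1$ ball. For a positive integer $q$, let
\[
\Gamma_q=\{y\in\tfrac1q\mathbb Z^m:\norm y_1\le1\}.
\]
For $0\le j\le r$ put $q_j=2^{r-j}$ and $t_j=4(j+4)^3q_j$. For $0\le j\le r+1$ put $s_j=(j+3)2^{r-j+1}$.

\begin{lemma}\label{lem:cover}
Let $0\le j\le r$. Then $2|\Gamma_{q_j}|\le\eu^{s_{j+1}}$. Moreover, for every $x$ with $\norm x_1\le t_j$ there is $y\in\Gamma_{q_j}$ with $\norm{x-t_jy}_A\le\alpha_j$.
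\end{lemma}
\begin{proof}
Write $q=q_j$. Choosing absolute values and then signs, and using $m/q\le2^j$, we get
\[
2|\Gamma_q|\le2\cdot2^q\binom{m+q}q\le2\big(2\eu(1+2^j)\big)^q\le(\eu\,2^{j+3})^q\le\eu^{(j+4)q}=\eu^{s_{j+1}}.
\]

Next we round a point $y\in\Gamma_{2Q}$ to $\Gamma_Q$, for any positive integer $Q$. Let $F$ be the set of coordinates at which $2Qy$ is odd. Then $|F|\le2Q$, so some $\chi\in\{\pm1\}^F$ has $\norm\chi_A\le h_A(2Q)$. Both points $y\pm\chi/(2Q)$ lie in $\frac1Q\mathbb Z^m$. Their $\ell_1$ norms average to $\norm y_1$, because $|y_e|\ge1/(2Q)$ on $F$. So one of them lies in $\Gamma_Q$, at distance at most $h_A(2Q)/(2Q)$ from $y$ in $\norm\cdot_A$.

Now round each coordinate of $x/t_j$ toward zero to get a point of $\Gamma_{2^Tq}$. This moves it by at most $m/(2^Tq)$ in $\norm\cdot_A$. Apply the previous step $T$ times. Since $\Gamma_q$ is finite, letting $T\to\infty$ gives $y\in\Gamma_q$ with
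\[
\norm{x/t_j-y}_A\le\sum_{l\ge1}\frac{h_A(2^lq)}{2^lq}\le\frac1q\sum_{l\ge1}2^{-l}D_{j-l}=\frac{\alpha_j}{t_j}.\qedhere
\]
\end{proof}

For each $z$, fix the optimal $j$-splitting of least Euclidean norm, and let $\xi_j(z)$ be its last piece.\footnote{This choice is Borel measurable. It is the pointwise limit, as $t\downarrow0$, of the splitting that minimizes the cost plus $t$ times the squared Euclidean norm, and that minimizer is continuous in $z$.} Write $\mu_j=\mu_{\Phi_j}$ and $I_j=\int\eu^{-\Phi_j}$. Put
\[
\gamma_j=\frac1{2(j+2)^2}\quad(0\le j\le r),\qquad\gamma_{r+1}=\frac12 .
\]
By~\eqref{eq:param}, $\lambda_{j+1}-\lambda_j\ge\gamma_{j+1}$ for $0\le j\le r$. The next lemma is the core of the analysis.

\begin{lemma}\label{lem:core}
For $0\le j\le r+1$ we have $\Ex_{z\sim\mu_j}\exp\big(\gamma_j\norm{\xi_j(z)}_1\big)\le\eu^{s_j}$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ we have $\xi_0(z)=z$, $\Phi_0(z)=\norm z_1/4$ and $\gamma_0=1/8$. The expectation equals $2^m\le\eu^{s_0}$. Now assume the claim for some $j\le r$.

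\emph{Step 1: a likely set on which the last piece has nearly constant query values.} We have $\gamma_jt_j\ge2(j+4)q_j\ge s_j+1$. By Markov's inequality, $\norm{\xi_j(z)}_1\le t_j$ with $\mu_j$-probability at least $1-1/\eu>1/2$. By Lemma~\ref{lem:cover} and pigeonholing, there is $y\in\Gamma_{q_j}$ for which the set
\[
S=\{z:\norm{\xi_j(z)-t_jy}_A\le\alpha_j\}
\]
has $\mu_j(S)\ge1/(2|\Gamma_{q_j}|)\ge\eu^{-s_{j+1}}$.

\emph{Step 2: comparing $I_{j+1}$ with $I_j$.} Let $z,z'\in S$, with chosen splittings $(x_l)$ and $(x'_l)$. Then $\norm{(x_l-x'_l)/2}_A\le\alpha_l$ for every $l\le j$. For $l<j$ this follows from the constraints, and for $l=j$ from the definition of $S$. Hence
\[
\Big(\frac{x_0-x_0'}2,\ \dots,\ \frac{x_j-x_j'}2,\ 0\Big)
\]
is a $(j+1)$-splitting of $(z-z')/2$, and
\[
\Phi_{j+1}\Big(\frac{z-z'}2\Big)\le\frac{\Phi_j(z)+\Phi_j(z')}2 .
\]
Apply Proposition~\ref{prop:pl} with $f=\eu^{-\Phi_j}\mathbf 1_S$, $g(z)=f(-z)$ and $h=\eu^{-\Phi_{j+1}}$. It gives
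\[
I_{j+1}\ge\int f=I_j\,\mu_j(S)\ge I_j\,\eu^{-s_{j+1}}.
\]

\emph{Step 3: the new last piece.} Take the chosen $(j+1)$-splitting of any $z$, and replace its last two pieces by their sum. The result is a $j$-splitting. By the triangle inequality, its cost is lower by at least $(\lambda_{j+1}-\lambda_j)\norm{\xi_{j+1}(z)}_1$. Therefore
\[
\gamma_{j+1}\norm{\xi_{j+1}(z)}_1\le\Phi_{j+1}(z)-\Phi_j(z),
\]
and
\[
\Ex_{z\sim\mu_{j+1}}\exp\big(\gamma_{j+1}\norm{\xi_{j+1}(z)}_1\big)\le\frac1{I_{j+1}}\int\eu^{-\Phi_j}=\frac{I_j}{I_{j+1}}\le\eu^{s_{j+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mgf}
There is an absolute constant $C_0$ such that $Z\sim\mu_{r+1}$ satisfies
\[
\Ex\exp\big(\tfrac12\norm{AZ}_\infty\big)\le\exp(C_0\Lambda+r+4).
\]
\end{lemma}
\begin{proof}
The entries of $A$ lie in $[-1,1]$, so $\norm x_A\le\norm x_1$ for all $x$. The chosen splitting of $Z$ thus gives
\[
\norm Z_A\le\sum_{j=0}^r\alpha_j+\norm{\xi_{r+1}(Z)}_1 .
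\]
In~\eqref{eq:param}, separate the terms with $l>j$ from those with $p=j-l\ge0$. As $p+l+4\le(p+1)(l+4)$,
\[
\sum_{j=0}^r\alpha_j\le4D_0\sum_{j\ge0}(j+4)^32^{-j}+4\sum_{p=0}^r(p+1)^3D_p\sum_{l\ge1}(l+4)^32^{-l}=O(\Lambda).
\]
Now apply Lemma~\ref{lem:core} with $j=r+1$, where $\gamma_{r+1}=1/2$ and $s_{r+1}=r+4$.
\end{proof}

By Markov's inequality, $\norm{AZ}_\infty$ exceeds $2(C_0\Lambda+r+4+\ln(4/\beta))$ with probability at most $\beta/4$. By Lemma~\ref{lem:sample}, $\norm{AY}_\infty$ exceeds the same value with probability at most $\beta$. Since $A\wt-Aw=2AY/\eps$, Theorem~\ref{thm:linear} follows. \qed

\section{An Optimal $\eps$-DP Algorithm for Counting Queries}\label{sec:main}

We return to graphs. In this section $A$ is the incidence matrix of $\Pi$.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a consistent family of paths in a directed or undirected graph on $n$ vertices. There is an efficient $\eps$-DP algorithm that, given $\Pi$ and the attributes $w$, outputs $\wt\in\R^{\cE}$ such that
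\[
\Pr\left[\max_{P\in\Pi}\Big|\sum_{e\in P}\wt(e)-\sum_{e\in P}w(e)\Big|\le C\cdot\frac{n^{1/4}+\log(1/\beta)}\eps\right]\ge1-\beta,
\]
where $C$ is an absolute constant. In particular, the error is $O(n^{1/4}/\eps)$ with probability at least $1-\exp(-n^{1/4})$.
\end{theorem}

Small sets of edges are handled by the shatter function, as in~\cite{DGUW23,BDGHUW24}.

\begin{observation}\label{obs:small}
For every $N$ we have $h_A(N)=O(N^{1/4})$.
\end{observation}
\begin{proof}
Let $F$ be a set of $s$ edges, and let $P\in\Pi$ meet $F$. Let $u$ be the vertex at which $P$ enters its first edge in $F$, and $v$ the vertex at which it leaves its last. By consistency, $(u,v)$ determines $P\cap F$. Each of $u,v$ has at most $2s$ possible values, so $\pi(s)\le4s^2+1$. Apply Proposition~\ref{prop:mat}.
\end{proof}

To get a bound in terms of $n$, we approximate the paths at all scales. The idea is that two paths which share a vertex near their starts and a vertex near their ends must agree in between.

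\begin{definition}[Nets and links]
Let $J=\lceil\log_2n\rceil$ and $0\le j\le J$. A path is \emph{$j$-long} if it has at least $2^{j+1}$ vertices. Its \emph{$j$-rectangle} is then the set of pairs $(u,v)$ with $u$ among its first $2^j$ vertices and $v$ among its last $2^j$ vertices. The \emph{net} $\cN_j$ is a maximal family of $j$-long paths of $\Pi$ with pairwise disjoint $j$-rectangles.

For $j<J$ and $P\in\cN_j$, define a parent $P^+$ as follows. If $P$ is $(j+1)$-long, then $P^+$ is a member of $\cN_{j+1}$ whose $(j+1)$-rectangle meets that of $P$. Such a member exists by maximality. Otherwise $P^+=\emptyset$. The vectors $\mathbf 1_P-\mathbf 1_{P^+}$, one for each $P\in\cN_j$, are the \emph{links of level $j$}.
\end{definition}

The nets can be built greedily in polynomial time. We measure scales relative to $\sqrt n$, and write $\rho_j=2^j/\sqrt n$.

\begin{observation}\label{obs:links}
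The links have the following properties.
\begin{enumerate}
\item There are at most $n/\rho_j^2$ links of level $j$.
\item Each link of level $j$ has at most $8\rho_j\sqrt n$ nonzero entries, all equal to $\pm1$.
\item Each row of $A$ is a sum of links, at most one from each level.
\end{enumerate}
\end{observation}
\begin{proof}
The rectangles of $\cN_j$ are disjoint subsets of $\cV\times\cV$ of size $4^j$, which gives the first item.

If $P^+=\emptyset$, then $P$ has fewer than $2^{j+2}$ edges. Otherwise the two $(j+1)$-rectangles share a pair $(u,v)$. Then $u$ precedes $v$ on both $P$ and $P^+$, so the paths agree from $u$ to $v$. Each has fewer than $2\cdot2^{j+1}$ other edges. In both cases $|P\triangle P^+|\le2^{j+3}=8\rho_j\sqrt n$.

Finally, distinct paths of $\Pi$ have distinct ordered pairs of endpoints, so $\cN_0=\Pi$. No path is $J$-long. Following parents from any $P\in\Pi$ therefore ends at $\emptyset$, and the links along the way sum to $\mathbf 1_P$.
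\end{proof}

\begin{definition}[Loads and classes]
Let $\deg_j(e)$ be the number of links of level $j$ that are nonzero at the edge $e$. With $\omega_j=\min\{\rho_j^2,\rho_j^{1/2}\}$, define
\[
\load(e)=\frac1{\sqrt n}\sum_j\omega_j\deg_j(e).
\]
The class $\cE_0$ consists of the edges of load greater than $1/2$. For $i\ge1$, the class $\cE_i$ consists of the edges with load in $(2^{-i-1},2^{-i}]$.
\end{definition}

\begin{observation}\label{obs:classes}
The classes partition $\cE$, only $O(\log n)$ of them are nonempty, and $|\cE_i|\le88\cdot2^in$.
\end{observation}
\begin{proof}
Every edge occurs in some link, and $\omega_j\ge1/n$, so every load is at least $n^{-3/2}$. This gives the first two claims. By Observation~\ref{obs:links}, $\sum_e\deg_j(e)\le8n^{3/2}/\rho_j$. Since $\rho_{j+1}=2\rho_j$,
\[
\sum_e\load(e)\le8n\sum_j\min\{\rho_j,\rho_j^{-1/2}\}\le8n\Big(2+\frac1{1-2^{-1/2}}\Big)\le44n .
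\]
Each edge of $\cE_i$ contributes more than $2^{-i-1}$ to this sum.
\end{proof}

The classes of small load may be large, but they have small discrepancy. We prove the following lemma in Section~\ref{sec:light}.

\begin{lemma}\label{lem:light}
There is an absolute constant $C_1$ such that, for every $i\ge0$ and every $F\subseteq\cE_i$,
\[
\disc_A(F)\le C_1\min\{2^{-i/7}n^{1/4},\ |F|^{1/4}\}.
\]
\end{lemma}

\begin{tbox}
\textbf{\textsc{Load-ASRQ}: An $\eps$-DP algorithm for all counting queries}\\
\textbf{Input:} A graph $\cG$, a consistent family $\Pi$, attributes $w$, and parameters $\eps,\beta$.
\begin{enumerate}
\item Compute the nets, the links and the classes $\cE_i$.
\item For each nonempty class, let $A_i$ consist of the columns of $A$ in $\cE_i$, and let $r_i=\lceil\log_2|\cE_i|\rceil$. Let $\Phi^{(i)}$ be the potential that \textsc{Split-Release} uses for $A_i$ with the profile
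\[
D^{(i)}_p=C_1\min\{2^{-i/7}n^{1/4},\ 2^{(r_i-p)/4}\},\qquad0\le p\le r_i .
\]
\item Let $\Phi(z)=\sum_i\Phi^{(i)}(z|_{\cE_i})$, and draw $Y=\textsc{Noise}(\Phi,\eps,\beta)$.
\item Release $\wt=w+2Y/\eps$. Answer the query $P$ by $\sum_{e\in P}\wt(e)$.
\end{enumerate}
\end{tbox}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}
\textsc{Load-ASRQ} is efficient and $\eps$-differentially private.
\end{lemma}
\begin{proof}
The first two steps use only public data and take polynomial time. The classes partition the coordinates, and the $\ell_1$ norm is additive over a partition. So $\Phi$ is a potential, and it is evaluated by $O(\log n)$ linear programs. Apply Lemma~\ref{lem:sample}.
\end{proof}

\begin{lemma}
With probability at least $1-\beta$, \textsc{Load-ASRQ} has error $O((n^{1/4}+\log(1/\beta))/\eps)$.
\end{lemma}
\begin{proof}
The profiles are valid by Lemma~\ref{lem:light}. Let $\Lambda_i$ be the value of the $i$-th profile. Observation~\ref{obs:classes} gives $2^{r_i}\le176\cdot2^in$, so $2^{(r_i-p)/4}\le4\cdot2^{(i-p)/4}n^{1/4}$. Use the first term of the minimum for $p\le2i$ and the second for $p>2i$. This yields
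\[
\Lambda_i\le C_1n^{1/4}\Big((2i+1)^42^{-i/7}+4\sum_{p>2i}(p+1)^32^{(i-p)/4}\Big)=O\big((i+1)^42^{-i/7}n^{1/4}\big).
\]
Hence $\sum_i\Lambda_i=O(n^{1/4})$. Also $\sum_i(r_i+4)=O(\log^2n)=O(n^{1/4})$.

Let $Z\sim\mu_\Phi$. Its restrictions $Z_i$ to the classes are independent, with laws $\mu_{\Phi^{(i)}}$, and $\norm{AZ}_\infty\le\sum_i\norm{A_iZ_i}_\infty$. By Lemma~\ref{lem:mgf},
\[
\Ex\exp\big(\tfrac12\norm{AZ}_\infty\big)\le\prod_i\exp(C_0\Lambda_i+r_i+4)=\exp\big(O(n^{1/4})\big).
\]
So $\norm{AZ}_\infty=O(n^{1/4}+\log(1/\beta))$ except with probability $\beta/4$. By Lemma~\ref{lem:sample}, the same bound holds for $\norm{AY}_\infty$ except with probability $\beta$. The error is $2\norm{AY}_\infty/\eps$.
\end{proof}

These two lemmas prove Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:light}}\label{sec:light}

The bound $O(|F|^{1/4})$ is Observation~\ref{obs:small}. It also settles the case $i=0$, because $|\cE_0|\le88n$. Fix $i\ge1$ and put $\theta=2^{-i}$. Call level $j$ \emph{coarse} if $\rho_j\ge\theta^{1/3}$, and \emph{fine} otherwise. Define thresholds $\Delta_j>0$ by
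\[
\Delta_j^2=\begin{cases}512\,\theta\sqrt n/\omega_j&\text{if $j$ is coarse},\\[2pt]128\,\rho_j\sqrt n\,\ln(64/\rho_j^6)&\text{if $j$ is fine}.\end{cases}
\]
Up to a constant factor, $\Delta_j/n^{1/4}$ equals $\theta^{1/2}\rho_j^{-1/4}$ when $\rho_j\ge1$. It equals $\theta^{1/2}/\rho_j$ when $\theta^{1/3}\le\rho_j<1$, and $\sqrt{\rho_j\ln(2/\rho_j)}$ at fine levels. Summing over these three ranges gives
\begin{equation}\label{eq:delta}
\sum_j\Delta_j=O\big(\theta^{1/6}\sqrt{i+1}\;n^{1/4}\big).
\end{equation}

\paragraph{One round of partial coloring.} Let $U\subseteq\cE_i$ have size $N\ge\theta n$. For each link $v$ of level $j$ whose restriction $v_U$ to $U$ is nonzero, set $c_v=\Delta_j/\norm{v_U}_2$. We check the hypothesis of Proposition~\ref{prop:lm} for these vectors $v_U$.

At coarse levels we use $\eu^{-c^2/16}\le16/c^2$. The sum of $\norm{v_U}_2^2$ over the links of level $j$ is $\sum_{e\in U}\deg_j(e)$. Every edge of $U$ has load at most $\theta$, so the coarse levels contribute at most
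\[
\sum_{j\text{ coarse}}\frac{16\,\omega_j}{512\,\theta\sqrt n}\sum_{e\in U}\deg_j(e)\le\frac1{32\,\theta}\sum_{e\in U}\load(e)\le\frac N{32}.
\]
At a fine level, Observation~\ref{obs:links} gives $c_v^2/16\ge\ln(64/\rho_j^6)$. Since $\rho_j^3<\theta$, the level contributes at most
\[
\frac n{\rho_j^2}\cdot\frac{\rho_j^6}{64}\le\frac{\theta n\rho_j}{64}\le\frac{N\rho_j}{64}.
\]
The $\rho_j$ at fine levels sum to at most $2$, so these levels also contribute at most $N/32$ in total.

Proposition~\ref{prop:lm} therefore moves any $x\in[-1,1]^U$ to a point $x'$ with at least half of its coordinates in $\{\pm1\}$, such that $|\langle v,x'-x\rangle|\le\Delta_j$ for each link $v$ of level $j$. By Observation~\ref{obs:links}, $\norm{x'-x}_A\le\sum_j\Delta_j$.

\paragraph{Completing the coloring.} Given $F\subseteq\cE_i$, start from the zero vector on $F$. As long as the set $U$ of coordinates outside $\{\pm1\}$ has size at least $\theta n$, perform one round on $U$. Since $|F|\le88\cdot2^in$, there are at most $2i+7$ rounds. Round the remaining coordinates, of which there are fewer than $\theta n$, by Proposition~\ref{prop:lsv} and Observation~\ref{obs:small}. With~\eqref{eq:delta}, we obtain
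\[
\disc_A(F)=O\big((i+1)^{3/2}2^{-i/6}n^{1/4}\big)+O\big((2^{-i}n)^{1/4}\big)=O(2^{-i/7}n^{1/4}).
\]
This proves Lemma~\ref{lem:light}. \qed

\begin{corollary}\label{cor:disc}
Every consistent family of paths in a directed or undirected graph on $n$ vertices has hereditary edge discrepancy $O(n^{1/4})$.
\end{corollary}
\begin{proof}
Given $F\subseteq\cE$, color each set $F\cap\cE_i$ by Lemma~\ref{lem:light} and sum over $i$.
\end{proof}

\section{Lower Bounds for Counting Queries}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and $0\le\delta\le\eps/100$.
\begin{enumerate}
\item There is an $n$-vertex undirected graph, with a consistent choice of a shortest path for every connected pair, on which every $(\eps,\delta)$-DP and $(\alpha,\frac1{10})$-accurate algorithm has $\alpha=\Omega(n^{1/4}/\eps)$.
\item There is an $n$-vertex undirected weighted graph with unique shortest paths on which every such algorithm has $\alpha=\Omega((n/\log n)^{1/4}/\eps)$.
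\end{enumerate}
\end{theorem}

Both statements carry over to directed graphs, by replacing each edge with two opposite arcs. Both rest on the following form of the trace method~\cite{CL01}, which we prove in Appendix~\ref{app:trace}.

\begin{lemma}\label{lem:trace}
Let $B\in\{0,1\}^{R\times N}$, where $R\ge288$ and $N\le2R$. Suppose that every row has $L\ge1$ ones, and that the sum of $\langle b,b'\rangle^2$ over all ordered pairs of rows $b,b'$ is at most $18L^2R$. If $\delta\le\eps/100$, then every $(\eps,\delta)$-DP algorithm that is $(\alpha,\frac1{10})$-accurate for $B$ has $\alpha=\Omega(\sqrt L/\eps)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Both graphs consist of \emph{nodes} arranged in layers. A node $u$ is a pair of vertices $u^-,u^+$ joined by a \emph{node edge}. The other edges join a vertex $u^+$ to a vertex $v^-$ in the next layer. We set the attributes to zero outside the node edges, and add isolated vertices to reach exactly $n$.

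\paragraph{Consistent shortest paths.} Take a prime $q=\Theta(\sqrt n)$ with $2q^2+2\le n$. The nodes are $(i,y)$ for $i,y\in\mathbb F_q$, with layers ordered $i=0,\dots,q-1$. Consecutive layers are joined completely. Add a vertex $s$ adjacent to all vertices $(0,y)^-$, and a vertex $t$ adjacent to all vertices $(q-1,y)^+$. All edges have weight one. Each line $y=ai+b$ gives a path through the layers. We choose a route for each pair of vertices as follows.
\begin{itemize}
\item Two vertices in different layers use the unique line through their nodes. A pair containing $s$ or $t$ uses the line of slope $0$ through the other endpoint, and the pair $s,t$ uses the line $y=0$.
\item Let $u\ne v$ be nodes of layer $i$. Put $o=(i-1,0)^+$, or $o=s$ if $i=0$. Put $o'=(i+1,0)^-$, or $o'=t$ if $i=q-1$. We use the routes $(u^-,u^+)$, $(u^-,o,v^-)$, $(u^+,o',v^+)$ and $(u^-,o,v^-,v^+)$.
\end{itemize}
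Each route is a shortest path. Each subpath of a route is the route between its own endpoints, so the family is consistent.

Let $B$ be the incidence matrix of the $q^2$ lines with the $q^2$ node edges. Here $R=N=q^2$ and $L=q$. Two distinct lines share at most one node, so the sum in Lemma~\ref{lem:trace} is at most $R(q^2+q^2)=2L^2R$. The lemma gives $\alpha=\Omega(\sqrt q/\eps)=\Omega(n^{1/4}/\eps)$.

\paragraph{Unique shortest paths.} Let $L$ be a large integer and $\kappa=(1+\ln L)/L$. For $a,i\in[L]$, let $X_{a,i}$ be independent Poisson variables of mean $\kappa$. Define the steps and heights of direction $a$ by
\[
g_a(i)=\sum_{a'\le a}X_{a',i},\qquad H_a(i)=\sum_{i'\le i}g_a(i'),\qquad H_a(0)=0 .
\]
Call $(a,a',i,i')\in[L]^4$ \emph{flat} if $H_a(i)-H_{a'}(i)=H_a(i')-H_{a'}(i')$. Up to sign, the difference between the two sides is a sum of $|a-a'|\,|i-i'|$ of the Poisson variables. So the expected number of flat quadruples is at most
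\[
2L^3+4L^2\sum_{p=1}^L\sum_{p'\ge1}\eu^{-\kappa pp'}\le2L^3+4L^2\sum_{p=1}^L\frac1{\kappa p}\le6L^3 .
\]
Also $\Ex H_L(L)=L(1+\ln L)$. By Markov's inequality, we can fix an outcome with at most $18L^3$ flat quadruples and with $H_L(L)\le W:=\lceil3L(1+\ln L)\rceil$.

For $1\le k\le g_L(i)$, let $a_i(k)$ be the least $a$ with $g_a(i)\ge k$. For $0\le g\le g_L(i)$, let
\[
c_i(g)=\sum_{k=1}^g\big(a_i(k)-\tfrac12\big).
\]
The number $a_i(k)-\frac12-a$ is negative for $k\le g_a(i)$ and positive for larger $k$. Hence $g_a(i)$ is the unique minimizer of $c_i(g)-ag$.

The nodes are $(i,y)$ with $0\le i\le L$ and $y\in[2W]$. Fix $M>\sum_ic_i(g_L(i))$, and give node edges weight $M$. For $0\le g\le g_L(i)$, join $(i-1,y)^+$ to $(i,y+g)^-$, when the latter exists, by an edge of weight $M+c_i(g)$. For $a\in[L]$ and $b\in[W]$, let $P_{a,b}$ run from $(0,b)^-$ to $(L,b+H_a(L))^+$ through the nodes $(i,b+H_a(i))$.

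We claim that $P_{a,b}$ is the unique shortest path between its endpoints. Its weight is less than $(2L+2)M$, while a path that ever moves backward has at least $2L+2$ edges. A forward path with steps $g(1),\dots,g(L)$ has $\sum_ig(i)=H_a(L)$. Its weight is therefore
\[
(2L+1)M+aH_a(L)+\sum_i\big(c_i(g(i))-a\,g(i)\big),
\]
which is minimized only by $g=g_a$. This proves the claim. A small generic perturbation of the weights keeps these paths shortest and makes all other shortest paths unique.

Let $B$ have a row for each pair $(a,b)$, recording the node edges of $P_{a,b}$ in layers $1,\dots,L$. Then $R=LW$, $N=2LW$, and each row has $L$ ones. The sum in Lemma~\ref{lem:trace} counts the tuples $(a,b,a',b',i,i')$ for which $P_{a,b}$ and $P_{a',b'}$ meet in layer $i$ and in layer $i'$. In such a tuple, $(a,a',i,i')$ is flat and $b'$ is determined by the other entries. The sum is thus at most $18L^3W=18L^2R$. The graph has $4W(L+1)=O(L^2\log L)$ vertices, so we may take $L=\Theta(\sqrt{n/\log n})$. The lemma gives $\alpha=\Omega((n/\log n)^{1/4}/\eps)$. \qed

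\section{Generic Ranges with Bounded Shatter Function}

Muthukrishnan and Nikolov~\cite{MN12} gave an $(\eps,\delta)$-DP algorithm for set systems on $N$ points with shatter function $O(s^d)$. For constant $\beta$, its maximum error is
\[
O\big(N^{1/2-1/(2d)}\sqrt{\log N\log(1/\delta)}\,/\eps\big).
\]
Deng et al.~\cite{DGUW23} point out that this algorithm does not readily adapt to pure privacy. Theorem~\ref{thm:linear} gives pure privacy and also removes the factor under the square root.

\begin{corollary}\label{cor:shatter}
Fix $d>1$ and $K$. For every set system on $N$ points with $\pi(s)\le Ks^d$, there is an efficient $\eps$-DP algorithm for all counting queries that is $(\alpha,\beta)$-accurate with
\[
\alpha=O\Big(\frac{N^{1/2-1/(2d)}+\log(1/\beta)}\eps\Big).
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:mat}, there is a profile with $D_p=O((N/2^p)^{1/2-1/(2d)})$. It decays geometrically, so its value is $O(N^{1/2-1/(2d)})$. This term also absorbs $\log N$. Apply Theorem~\ref{thm:linear}.
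\end{proof}

For halfspaces in $\R^d$ and constant $\eps$, this bound on the maximum error has the same order as the lower bound of~\cite{MN12} on the root mean squared error.

\section{Conclusion and Future Work}

Counting queries on consistent shortest paths have optimal worst-case error $\Theta(n^{1/4}/\eps)$. The order is the same for directed and undirected graphs, and for pure privacy and approximate privacy with $\delta\le\eps/100$.

Two questions remain. First, for unique shortest paths the optimal error lies between $(n/\log n)^{1/4}/\eps$ and $n^{1/4}/\eps$. By Theorem~\ref{thm:lower}, a better upper bound would have to use more than consistency. Second, our algorithm relies on general log-concave sampling and is much slower than the combinatorial algorithms of~\cite{DGUW23}. It would be useful to reach the same error in time close to $n^2$.

\appendix

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

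We sample on a large cube, and hide the truncation by mixing in a little Laplace noise. Let $\mu$ be the density of $\mu_\Phi$, and let $\nu(z)=16^{-m}\eu^{-\norm z_1/8}$ be a product Laplace density. Since $\Phi(z)\le\norm z_1$, we have $\int\eu^{-\Phi}\ge2^m$. Hence
\[
\mu(z)\le2^{-m}\eu^{-\norm z_1/4}=8^m\eu^{-\norm z_1/8}\,\nu(z).
\]
Put $\eta=\eps/6$, $b=\beta/2$, $M=8\ln(8^m/(\eta b))$ and $K=[-M,M]^m$. Outside $K$ we have $\mu\le\eta b\,\nu$. In particular, $\mu_\Phi(K)\ge1-\eta b\ge\eu^{-\eta}$.

The function $\Phi$ is $\sqrt m$-Lipschitz in the Euclidean norm. So Proposition~\ref{prop:mv} samples, within the stated time, from a density $\widetilde\mu$ supported on $K$ with $\eu^{-\eta}\mu\le\widetilde\mu\le\eu^{2\eta}\mu$ on $K$. The procedure \textsc{Noise} draws from $\nu$ with probability $b$, and from $\widetilde\mu$ otherwise. Its density is $\phi=(1-b)\widetilde\mu+b\nu$. As $\eu^{2\eta}\le2$, the second item of the lemma follows.

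For privacy, compare $\phi$ with $\phi^*=(1-b)\mu+b\nu$. We have $\eu^{-\eta}\phi^*\le\phi\le\eu^{2\eta}\phi^*$ everywhere. On $K$ this follows from the bounds on $\widetilde\mu$. Outside $K$ it follows from $\phi=b\nu\le\phi^*\le(1+\eta)b\nu$.

Both $\ln\mu$ and $\ln\nu$ are $1$-Lipschitz in the $\ell_1$ norm, so $\phi^*(z)\le\eu^{\norm{z-z'}_1}\phi^*(z')$. Thus $\norm{z-z'}_1\le\eps/2$ implies
\[
\phi(z)\le\eu^{3\eta+\eps/2}\phi(z')=\eu^\eps\phi(z').
\]
The density of $w+2Y/\eps$ at a point $u$ is a fixed multiple of $\phi(\eps(u-w)/2)$. Replacing $w$ by a neighbor moves the argument by at most $\eps/2$ in $\ell_1$, which proves the first item. \qed

\section{Proof of Lemma~\ref{lem:trace}}\label{app:trace}

The $R$ eigenvalues of $BB^\top$ sum to $LR$, and their squares sum to at most $18L^2R$. Suppose that $d$ of them are at least $L/2$. These sum to at least $LR/2$, so the Cauchy--Schwarz inequality gives $d\ge R/72\ge4$.

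Let $T$ be the projection onto the span of the corresponding right singular vectors of $B$. By Proposition~\ref{prop:ri}, there is a set $F$ of columns with $|F|\ge d/8\ge R/576$ such that, for all $u$ supported on $F$,
\begin{equation}\label{eq:inv}
\norm{Bu}_2^2\ge\frac L2\norm{Tu}_2^2\ge\frac L2\cdot\frac d{4N}\norm u_2^2\ge\frac L{1152}\norm u_2^2 .
\end{equation}

Let $\tau=\lfloor1/\eps\rfloor\ge1/(2\eps)$. Draw $x$ uniformly from $\{0,1\}^F$, and run the algorithm on $w=\tau x$. Let $\widehat x\in\{0,1\}^F$ minimize the $\ell_\infty$ distance from $\tau B\widehat x$ to the output. With probability at least $9/10$ we have $\tau\norm{B(x-\widehat x)}_\infty\le2\alpha$. In that case~\eqref{eq:inv} gives
\[
\norm{x-\widehat x}_2^2\le\frac{1152\cdot4\alpha^2R}{\tau^2L}=O\Big(\frac{\alpha^2}{\tau^2L}\Big)\,|F| .
\]
Suppose that $\alpha\le c\,\tau\sqrt L$ for a sufficiently small absolute constant $c$. Then the right side is at most $|F|/10$. So the expected fraction of coordinates on which $\widehat x$ agrees with $x$ is at least $0.81$.

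On the other hand, flipping one bit of $x$ moves $w$ through $\tau$ neighboring steps. Applying the privacy inequality $\tau$ times gives a factor at most $\eu^{\tau\eps}\le\eu$ and an additive term at most $\eu\tau\delta\le\eu/100$. Averaging over $x$, we find that for each $e\in F$ the probability $p=\Pr[\widehat x_e=x_e]$ satisfies $p\le\eu(1-p)+\eu/100$. Hence $p<0.74$, a contradiction. Therefore $\alpha>c\,\tau\sqrt L=\Omega(\sqrt L/\eps)$. \qed

\end{document}
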